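\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\Id}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
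\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title[Sharp rates for singular kinetic SDEs]{Sharp convergence rates of the tamed Euler scheme for singular kinetic SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the tamed Euler scheme of Hao, L\^e and Ling for kinetic SDEs whose drift has anisotropic regularity $\beta\in[0,1)$ in a subcritical mixed Lebesgue space. For the taming exponent $\vartheta$, the order in total variation is $(1+\beta)\min(\vartheta,\frac12)$. The strong order is the same in every moment, under a condition on the position variable that admits exponents arbitrarily close to $\frac12$. For $\beta>0$, a single drift shows that both bounds are sharp. For $\gamma$-H\"older forces that do not depend on the velocity, $\gamma\in(\frac12,1]$, the exact strong order is $1+\gamma$.
\end{abstract}
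\maketitle

\section{Introduction}

A particle driven by a force $b:[0,1]\times\R^{2d}\to\R^d$ and by a $d$-dimensional Brownian motion $W$ has a state $Z_t=(X_t,V_t)$ that solves the kinetic SDE
\begin{equation}\label{sde}
dX_t=V_t\,dt,\qquad dV_t=b(t,Z_t)\,dt+dW_t .
\end{equation}
Integrability of $b$ is enough for weak well-posedness \cite{RZ}. Pathwise uniqueness has been proved with $\frac23$ of a derivative in $x$, or slightly more \cite{CdR,Zh,HLL24}. Chen and Hao \cite{CH} recently lowered this exponent to $\max\{\frac12,\frac{2-\alpha}3\}$ for bounded drifts with $\alpha$ additional derivatives in $v$.

For non-degenerate equations with additive noise, the Euler scheme is well understood. A drift of regularity $\beta$ gives the strong order $\frac{1+\beta}2-\eps$ \cite{BDG21,DGL}, which is essentially optimal \cite{EMY}. The same exponent appears in weak error bounds \cite{Ho,FM}, and integrable drifts are treated by taming in \cite{LL,Le}. Less is known for degenerate equations. Piecewise Lipschitz drifts were studied in \cite{LS}. Hao, L\^e and Ling \cite{HLL24,HLL26} introduced a scheme adapted to \eqref{sde} and obtained rates for drifts in anisotropic Besov and Lebesgue spaces, and Ling \cite{Li} considered stable noise. We find the exact order of their scheme.

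\subsection*{The numerical scheme}
Put $k_n(t)=\lfloor nt\rfloor/n$ and $\Gamma_t(x,v)=(x+tv,v)$. For a path $Y$ in $\R^{2d}$, let $\wh Y_t=\Gamma_{t-k_n(t)}Y_{k_n(t)}$ be the free flight from the last grid point. The scheme $Z^n=(X^n,V^n)$ of \cite{HLL24} is
\begin{equation}\label{em}
dX^n_t=V^n_t\,dt,\qquad dV^n_t=b_n(t,\wh Z^n_t)\,dt+dW_t,\qquad Z^n_0=Z_0,
\end{equation}
where
\[
b_n=b*\phi_n,\qquad \phi_n(x,v)=n^{4d\vartheta}\phi(n^{3\vartheta}x,n^\vartheta v).
\]
We take $\phi$ to be an even probability density with $\phi(z)\le C(1+|z|)^{-2d-3}$. A symmetry of $\phi$ is also assumed in \cite{HLL26}.

\subsection*{Obtained convergence rates}
Let $b$ have regularity $\beta$ in the mixed space $L^\bp$, and let $\kappa=3d/p_x+d/p_v<1$. The weak order in \cite{HLL24,HLL26} is at most $\frac12$, whatever the value of $\beta$. The strong bound in \cite{HLL24} is
\begin{equation}\label{old}
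n^{-\frac{1+\beta/3}2+\eps}+n^{-\vartheta(1+\beta-\kappa)+\eps},
\end{equation}
for $\beta\in(0,\frac13)$ and moments of order less than $p_x\wedge p_v$. We replace both bounds by
\[
n^{-(1+\beta)(\vartheta\wedge\frac12)},
\]
for all $\beta\in[0,1)$ and all moments, and we prove matching lower bounds. We also need less regularity in $x$.

It is asked in \cite{HLL24} whether regularity in $x$ can improve the rate. In general it cannot, since our extremal drift is smooth in $x$. It does when $b$ is independent of $v$, and the strong order then lies between $\frac32$ and $2$.

\subsection*{Idea of the proof}
\begin{enumerate}
\item Both errors are governed by the mean over one step of the weighted defect $w(Z^n_t)(b(Z^n_t)-b_n(\wh Z^n_t))$. We treat taming and time discretization together. Lemma \ref{lem:step} writes this mean as a small remainder plus terms that oscillate at known frequencies. A term of frequency $2^j$ gains the factor $2^{-j}$, both in expectation and when integrated along a path. All resulting sums are geometric, so nothing is lost.
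\item For the weak error, we insert this decomposition into the Duhamel--Gr\"onwall argument of \cite{HLL24,HLL26}, where paraproducts are used for the taming error.
\item For the strong error, we combine Zvonkin's transformation, Girsanov's theorem and the John--Nirenberg inequality, as in \cite{Le,HLL24}. We estimate second moments directly and do not use stochastic sewing. Two ideas come from \cite{CH}: averaging over the velocity to control the mixed derivative of the transformation, and a weighted estimate at the borderline regularity. Applied to the discretization error itself, velocity averaging gives the order $1+\gamma$.
\item The lower bounds use Weierstrass functions, as in \cite{EMY}. We compute the error at one frequency, chosen just beyond the resolution of the scheme.
\end{enumerate}

\subsection*{Organization of the paper}
Section \ref{sec:main} states the results, and Section \ref{sec:tools} contains the analytic tools. Section \ref{sec:stab} proves a stability estimate, and Section \ref{sec:quad} bounds the quadrature errors. The main theorems are proved in Section \ref{sec:conv}. Two elementary lemmas are left to the appendix.

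\section{Notations and main results}\label{sec:main}

\subsection{Notations}
For $\bq=(q_x,q_v)\in[1,\infty]^2$ let
\[
\|f\|_\bq=\big\|\,\|f(x,v)\|_{L^{q_x}(dx)}\big\|_{L^{q_v}(dv)},\qquad \kappa_\bq=\frac{3d}{q_x}+\frac d{q_v}.
\]
Operations on exponents are componentwise, and $\bq'$ is the conjugate of $\bq$. The map $\Gamma_tf=f\circ\Gamma_t$ is an isometry of $L^\bq$. We set $|(x,v)|_\ba=|x|^{1/3}\vee|v|$, which is subadditive. The variables dual to $(x,v)$ are $\zeta=(\xi,\eta)$. We say that $f$ has \emph{frequency at least} $\lambda\ge0$ if its Fourier transform vanishes on $\{|\zeta|_\ba<\lambda\}$.

\subsection*{Anisotropic Besov spaces}
Fix an even $\chi\in C_c^\infty(\R^d)$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For $j\ge0$, let $S^x_j$ and $S^v_j$ be the Fourier multipliers $\chi(2^{-j}\xi)$ and $\chi(2^{-j}\eta)$. For $j<0$ they are zero. Put
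\[
R^x_j=S^x_j-S^x_{j-1},\qquad R^v_j=S^v_j-S^v_{j-1},\qquad S_j=S^x_{3j}S^v_j,\qquad \Pi_j=1-S_{j-1}.
\]
The spectrum of $S_jf$ lies in $\{|\zeta|_\ba\le2^{j+1}\}$, and $\Pi_jf$ has frequency at least $2^{j-1}$ for $j\ge1$. For $\beta\ge0$ define
\[
\|f\|_{\B^\beta_\bq}=\sup_{j\ge0}2^{j\beta}\|\Pi_jf\|_\bq .
\]
Then $\B^0_\bq=L^\bq$, and for $\beta>0$ this is the anisotropic Besov space $\B^{\beta}_{\bq;\ba}$ of \cite{HLL24}.

Let $\delta^x_y$ and $\delta^v_{y'}$ be the first differences in $x$ and $v$. For $\gamma,\alpha\in[0,1)$ define
\[
\|f\|_{\B^{\gamma,\alpha}_\bq}=\|f\|_\bq+\sup_{y,y'\ne0}\Big(\frac{\|\delta^x_yf\|_\bq}{|y|^\gamma}+\frac{\|\delta^v_{y'}f\|_\bq}{|y'|^\alpha}+\frac{\|\delta^x_y\delta^v_{y'}f\|_\bq}{|y|^\gamma|y'|^\alpha}\Big).
\]
For $\bq=(\infty,\infty)$ this is the space $C^\gamma_x(C^\alpha_v)$ of \cite{CH}. The Leibniz rule for differences and the convolution form of the multipliers give, for $k,l\ge0$,
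\begin{equation}\label{mixed}
\|fg\|_{\B^{\gamma,\alpha}_\bq}\lesssim\|f\|_{\B^{\gamma,\alpha}_\bq}\|g\|_{\B^{\gamma,\alpha}_\infty},\qquad
\|\nabla_xR^x_k(1-S^v_{l-1})f\|_\bq\lesssim2^{k(1-\gamma)-l\alpha}\|f\|_{\B^{\gamma,\alpha}_\bq}.
\end{equation}

\subsection*{Some conventions}
All functions are Borel. Norms of time-dependent functions include a supremum over time. The filtration $(\cF_t)$ satisfies the usual conditions, $\E_s=\E[\,\cdot\,|\cF_s]$, and $\|\cdot\|_{L^m}$ is the norm of $L^m(\Omega)$. The initial value is any $\cF_0$-measurable random variable. A solution of \eqref{sde} is required to satisfy $\int_0^1|b(t,Z_t)|^2dt<\infty$ almost surely.

Implicit constants may depend on $d$, $\phi$, the exponents involved, and an upper bound for the norms of $b$. They never depend on $n$ or on the initial value.

\subsection{Main results}

\begin{assumption}[Weak]\label{aw}
Let $\beta\in[0,1)$, $\bp\in(2,\infty]^2$ and $\kappa:=\kappa_\bp<1$. Assume that $\|b\|_{\B^\beta_\bp}<\infty$, $\vartheta>0$ and $2\vartheta\kappa<1$.
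\end{assumption}

If $\bp=(\infty,\infty)$, we also allow $\vartheta=\infty$. This means $b_n=b$, and $\|\cdot\|_\infty$ is then read as the supremum over all points. Throughout,
\[
h=1/n,\qquad \ell=n^{-(\vartheta\wedge\frac12)},\qquad \bar\kappa=\kappa\,(1\vee2\vartheta)<1,
\]
with $\bar\kappa=0$ if $\kappa=0$. Note that $h\le\ell^2$.

\begin{assumption}[Strong]\label{as}
In addition to Assumption \ref{aw}, $\|b\|_{\B^{\gamma,\alpha}_\bp}<\infty$ for some $\gamma,\alpha\in[0,1)$ with
\[
\gamma\ge\gamma_*:=\max\Big\{\frac12,\frac{2-\alpha}3\Big\},\qquad 3\gamma>1+\kappa,\qquad(\gamma,\alpha)\ne(\tfrac12,\tfrac12).
\]
\end{assumption}

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item {\bf(Weak convergence)} Under Assumption \ref{aw}, equation \eqref{sde} is weakly well-posed. For $\bq\ge\bp$, $t\in(0,1]$ and $n\ge1$, the densities $\rho_t$ of $Z_t$ and $\rho^n_t$ of $Z^n_t$ satisfy
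\[
\|\rho_t-\rho^n_t\|_{\bq'}\le C\,t^{-\frac{\bar\kappa+\kappa_\bq}2}\,n^{-(1+\beta)(\vartheta\wedge\frac12)} .
\]
\item {\bf(Strong convergence)} Under Assumption \ref{as}, equation \eqref{sde} has a pathwise unique strong solution. If $\gamma>\gamma_*$, then for every $m\in[1,\infty)$ and $n\ge1$,
\[
\Big\|\sup_{t\le1}|Z_t-Z^n_t|\Big\|_{L^m}\le C\,n^{-(1+\beta)(\vartheta\wedge\frac12)} .
\]
If $\gamma=\gamma_*$, this holds with $C$ replaced by $C_\eps n^\eps$, for every $\eps>0$.
\item {\bf(Optimality)} Let $\beta\in(0,1)$, $\vartheta\in(0,\infty]$ and $Z_0=0$. There is a time-independent, compactly supported drift, smooth in $x$ and in $\B^\beta_\bp\cap\B^{\gamma,\beta}_\bp$ for all $\bp$ and all $\gamma<1$, such that for some $c>0$ and all large $n$,
\[
\min\big\{\|\rho_1-\rho^n_1\|_{(1,1)},\ \E|Z_1-Z^n_1|\big\}\ge c\,n^{-(1+\beta)(\vartheta\wedge\frac12)} .
\]
\end{enumerate}
\end{theorem}

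Letting $\beta\downarrow0$ in (iii) shows that the exponent cannot be improved for $\beta=0$ either. In the next theorem, $C^1$ stands for bounded Lipschitz functions.

\begin{theorem}\label{thm:pos}
Let $b(t,x,v)=F(t,x)$ with $\|F\|_{C^\gamma}<\infty$, and take $b_n=b$. If $\gamma\in(\frac12,1]$, then for every $m\in[1,\infty)$,
\[
\Big\|\sup_{t\le1}|Z_t-Z^n_t|\Big\|_{L^m}\le C\,n^{-1-\gamma}.
\]
For each such $\gamma$ there is a time-independent $F\in C^\gamma$ for which, with $Z_0=0$, we have $\E|Z_1-Z^n_1|\ge c\,n^{-1-\gamma}$ for some $c>0$ and all large $n$. If $\gamma=\frac12$, the upper bound $C_\eps n^{-\frac32+\eps}$ holds for every $\eps>0$.
\end{theorem}

\subsection*{Discussion on the main results}
\begin{enumerate}
\item {\bf Weak convergence.} The case $\beta=0$ of (i) is the rate of \cite{HLL24,HLL26}. The improvement is for $\beta>0$. For $\vartheta\ge\frac12$ we get $\int_0^1\|\rho_t-\rho^n_t\|_{(1,1)}^2dt\lesssim n^{-1-\beta}$, in place of the bound $n^{-1}$ in \cite{HLL24}.
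\item {\bf Strong convergence.}
\begin{enumerate}
\item The strong assumption of \cite{HLL24} asks for $\frac23$ of a derivative in $x$ on top of the anisotropic regularity, that is, $\|R^x_k(S_j-S_{j-1})b\|_\bp\lesssim2^{-2k/3-j\beta}$. These blocks vanish for $k>3j+1$. Summing over $k$, and separately over $j$, gives Assumption \ref{as} with $\alpha=0$ and $\gamma=\frac{2+\beta}3>\gamma_*$. So (ii) improves both terms of \eqref{old} for the same drifts.
\item The case $\alpha=\beta=0$ needs no regularity in $v$, and gives order $\frac12$ without a logarithm when $\gamma>\frac23$.
\item For bounded drifts, Assumption \ref{as} is the well-posedness range of \cite{CH} with one point removed. Our contribution there is the rate.
\end{enumerate}
\item {\bf Lower bounds.} For scalar H\"older drifts depending only on $v$, \cite{EMY} excludes strong orders above $\frac{1+\beta}2$ for a large class of methods. Part (iii) concerns only the scheme \eqref{em}, but it covers total variation, compactly supported drifts and the dependence on $\vartheta$. The orders above one in Theorem \ref{thm:pos} rely on the exact integration of the force along free flights in \eqref{em}.
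\item {\bf Open cases.} We do not know whether the factor $n^\eps$ can be removed when $\gamma=\gamma_*$. We prove no strong rate at the point $(\gamma,\alpha)=(\frac12,\frac12)$.
\end{enumerate}

\section{Tools}\label{sec:tools}

\subsection{The John--Nirenberg inequality}
We use the following form; see \cite{Le} and \cite[Proposition 3.2]{BDG22}.

\begin{lemma}\label{lem:JN}
Let $(A_t)_{t\le1}$ be continuous and adapted, with $A_0=0$. Suppose that for a constant $a$ and all deterministic $s\le t$ we have $\E_s|A_t-A_s|\le a$ almost surely. Then $\|\sup_t|A_t|\|_{L^m}\le C_ma$ for every $m<\infty$.
\end{lemma}

\subsection{Semigroup estimates}
Let $G_t=(\int_0^tW_sds,W_t)$. The \emph{free process} is $M_t=\Gamma_tM_0+G_t$. Its semigroup is $P_tf(z)=\E f(\Gamma_tz+G_t)$, with generator $\mathcal L=\frac12\Delta_v+v\cdot\nabla_x$.

\begin{lemma}\label{lem:semi}
Let $\bq\le\br$, $\tau\in(0,1]$, $\delta\in[0,\tau]$ and $i\in\{0,1,2\}$. If $f$ has frequency at least $\lambda\ge0$, then
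\begin{equation}\label{s1}
\|\nabla_v^iP_\tau\Gamma_\delta f\|_\br\lesssim\tau^{-\frac{i+\kappa_\bq-\kappa_\br}2}(1+\tau\lambda^2)^{-2}\|f\|_\bq .
\end{equation}
For arbitrary $f$, $j\ge0$ and $\sigma\in(0,1)$,
\begin{gather}
\|\Pi_j\nabla_vP_\tau f\|_\bq\lesssim\tau^{-\frac12}(1+\tau4^j)^{-2}\|f\|_\bq,\label{s2}\\
\|P_\tau\nabla_vf\|_\infty\lesssim\tau^{-\frac{1+\kappa_\bq}2}\|f\|_\bq,\qquad
\|\nabla_v^2P_\tau f\|_\infty\lesssim\tau^{\frac\sigma2-1}\sup_{y\ne0}\frac{\|f(\cdot+y)-f\|_\infty}{|y|_\ba^\sigma}.\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Write $K_\tau(x,v)=\tau^{-2d}K(\tau^{-3/2}x,\tau^{-1/2}v)$. If $\varrho$ is the Gaussian density of $G_1$, then $G_\tau$ has density $\varrho_\tau$. Differentiating $\int f(\Gamma_\delta y)\varrho_\tau(y-\Gamma_\tau z)dy$ and changing variables gives
\[
\nabla_v^iP_\tau\Gamma_\delta f(z)=\tau^{-\frac i2}\int f(\Gamma_{\tau+\delta}z+y)K_\tau(y)\,dy,\qquad K=\Gamma_{-\delta/\tau}(-\nabla_x-\nabla_v)^i\varrho .
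\]
These kernels $K$ form a bounded set of Schwartz functions. Young's inequality proves \eqref{s1} when $\Lambda:=\lambda\sqrt\tau\le1$. When $\Lambda>1$, the integral is unchanged if the Fourier transform of $K$ is multiplied by $1-\chi(64\xi/\Lambda^3)\chi(4\eta/\Lambda)$. Every Schwartz seminorm of the new kernel is $O(\Lambda^{-4})$, which proves \eqref{s1}.

For $\delta=0$, the substitution $y\mapsto\Gamma_\tau y$ turns the integral into $\int\Gamma_\tau f(z+y)(\Gamma_1K)_\tau(y)dy$. The operator $\Pi_j$ can now be moved onto the kernel, and the same argument proves \eqref{s2}. The first bound in \eqref{s3} follows by integration by parts. The second follows because $\int K=0$ for $i=2$.
\end{proof}

\subsection{The defect over one step}
Let $j_0\ge0$ be the integer with $2^{j_0}\le1/\ell<2^{j_0+1}$. We use the finite decomposition
\[
f=\sum_{j=0}^{j_0}f^{(j)},\qquad f^{(j)}=(\Pi_j-\Pi_{j+1})f\quad(j<j_0),\qquad f^{(j_0)}=\Pi_{j_0}f .
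\]
The time variable is fixed in this subsection.

\begin{lemma}\label{lem:step}
Let Assumption \ref{aw} hold with $\|b\|_{\B^\beta_\bp}\le1$.
\begin{enumerate}[(a)]
\item We have $\|b_n\|_\infty\lesssim h^{-\bar\kappa/2}$ and $\|b(\cdot+y)-b_n\|_\bp\lesssim\ell^{\beta-1}(\ell+|y|_\ba)$.
\item The functions $b^\sharp=b^{(j_0)}$ and $b^\flat=b-b^\sharp$ satisfy
\begin{gather*}
\|b^\sharp\|_\bp\lesssim\ell^\beta,\qquad\|b^\sharp*\phi_n\|_\infty\lesssim\ell^\beta h^{-\bar\kappa/2},\qquad\|b^\flat\|_\infty\lesssim\ell^{\beta-1},\\
\|b^\flat(\cdot+y)-b^\flat*\phi_n\|_\infty\lesssim\ell^{\beta-1-\kappa}(\ell+|y|_\ba).
\end{gather*}
\item Let $\delta\in[0,h]$, $\bq\ge\bp$, $1/\br=1/\bp+1/\bq$, and let $w\in L^\infty\cap L^\bq$ be matrix-valued. The function
\[
H[b,w](z):=\E\big[w(z+G_\delta)\big(b(z+G_\delta)-b*\phi_n(z)\big)\big]
\]
can be written as $H'+\sum_{j=3}^{j_0}H_j$, where $H_j$ has frequency at least $2^{j-2}$ and
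\[
\|H_j\|_\bp\lesssim\ell^22^{j(2-\beta)}\|w\|_\infty,\qquad\|H'\|_\br\lesssim\ell^2\sum_{i=0}^{j_0}2^{i(2-\beta)}\|\Pi_iw\|_\bq .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In any mixed Lebesgue norm, and for $j\le j_0$,
\begin{equation}\label{bern}
\begin{aligned}
\|f^{(j)}(\cdot+y)-f^{(j)}\|&\lesssim2^j(\ell+|y|_\ba)\|f^{(j)}\|,\\
\|f^{(j)}(\cdot+y)+f^{(j)}(\cdot-y)-2f^{(j)}\|&\lesssim4^j(\ell+|y|_\ba)^2\|f^{(j)}\|.
\end{aligned}
\end{equation}
This is trivial if $j=j_0$ or $2^j|y|_\ba\ge1$. Otherwise it follows from Taylor's formula and Bernstein's inequality. Put $Tf=\E f(\cdot+G_\delta)$. Both $\phi_n$ and the law of $G_\delta$ are even, and the second moment of $|y|_\ba$ under either is $O(\ell^2)$. Hence
\begin{equation}\label{second}
\|Tf^{(j)}-f^{(j)}\|+\|f^{(j)}*\phi_n-f^{(j)}\|\lesssim\ell^24^j\|f^{(j)}\| .
\end{equation}
We have $\|b^{(j)}\|_\bp\lesssim2^{-j\beta}$, and Bernstein's inequality gives $\|b^{(j)}\|_\infty\lesssim2^{j(\kappa-\beta)}$ for $j<j_0$. H\"older's inequality gives $\|f*\phi_n\|_\infty\lesssim h^{-\bar\kappa/2}\|f\|_\bp$. Parts (a) and (b) now follow by summing over $j$, since
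\begin{equation}\label{geo}
\sum_{j\le j_0}2^{j(1-\beta)}\lesssim\ell^{\beta-1}.
\end{equation}

For (c), use the bilinearity of $H$ to set
\[
H_j=H[b^{(j)},S_{j-3}w],\qquad H'=\sum_{j=0}^{j_0}\ \sum_{i=(j-2)\vee0}^{j_0}H[b^{(j)},w^{(i)}].
\]
Since $H[b,w]=T(wb)-(Tw)(b*\phi_n)$, the function $H_j$ has frequency at least $2^{j-1}-2^{j-2}$. We also have the identity
\[
H[b,w]=\E\big[(w(\cdot+G_\delta)-w)(b(\cdot+G_\delta)-b)\big]+w\,(Tb-b)+(Tw)(b-b*\phi_n).
\]
Apply H\"older's inequality, \eqref{bern} and \eqref{second} to its three terms. As $\|S_{j-3}w(\cdot+y)-S_{j-3}w\|_\infty\lesssim2^j|y|_\ba\|w\|_\infty$, this gives the bound for $H_j$. For $j\le i+2$ it gives
\[
\|H[b^{(j)},w^{(i)}]\|_\br\lesssim\ell^22^{i+j(1-\beta)}\|w^{(i)}\|_\bq .
\]
Summing over $j\le i+2$ and then over $i$ proves the bound for $H'$.
\end{proof}

\section{Well-posedness and stability}\label{sec:stab}

\subsection{Weak solutions}
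A \emph{kinetic process with drift $B$} is a process $Y=(X,V)$ with $dX=Vdt$ and $dV=Bdt+dW$, where $B$ is progressive. We call it \emph{admissible} if for every $c>0$ there is a constant $C_c$ such that
\[
\E_s\exp\Big(c\int_s^1|B_r|^2dr\Big)\le C_c\qquad\text{for all }s\in[0,1].
\]
Estimates for $Y$ may depend on these constants. Convex combinations of admissible processes are admissible. Let $Y^s$ be the kinetic process that equals $Y$ on $[0,s]$ and has zero drift afterwards.

\begin{lemma}\label{lem:gir}
\begin{enumerate}[(a)]
\item Let $Y$ be admissible, $\theta>1$, and let $\Psi\ge0$ be a measurable functional of the path. Then
\begin{equation}\label{gir}
\E_s\Psi(Y)\lesssim(\E_s\Psi(Y^s)^\theta)^{1/\theta},\qquad\E_s\Psi(Y^s)\lesssim(\E_s\Psi(Y)^\theta)^{1/\theta}.
\end{equation}
For $1\le m<q_x\wedge q_v$ and $t\in(0,1]$,
\begin{equation}\label{kry}
\|f(Y_t)\|_{L^m}+\mathbf 1_{t\ge h}\|f(\wh Y_t)\|_{L^m}\lesssim t^{-\kappa_\bq/2}\|f\|_\bq .
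\end{equation}
\item Under Assumption \ref{aw}, all solutions of \eqref{sde} and all the $Z^n$ are admissible, with common constants, and \eqref{sde} is weakly well-posed. If $Y$ is one of these processes, then $\|B_r\|_{L^2}\lesssim r^{-1/2}$, and for $f\in L^\bq$ with $\bq\ge\bp$,
\begin{equation}\label{duh}
\E f(Y_t)=\E P_tf(Y_0)+\int_0^t\E\big[B_r\cdot\nabla_vP_{t-r}f(Y_r)\big]dr .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every real power of $\cE=\exp(-\int_s^1B\,dW-\frac12\int_s^1|B|^2dr)$ has bounded conditional expectation given $\cF_s$. Under $\cE\,d\PP$, the conditional law of $Y$ is that of $Y^s$ under $\PP$. So \eqref{gir} follows from H\"older's inequality. For \eqref{kry}, take $s=0$ and $\theta m\le q_x\wedge q_v$, and apply \eqref{s1} to $|f|^{\theta m}$. Here we use that $k_n(t)\ge h\vee\frac t2$ for $t\ge h$.

(b) For $s\le s'<r$ we have
\[
\E_{s'}\big(|b(r,Y^s_r)|^2+|b_n(r,\wh{Y}^s_r)|^2\big)\lesssim(r-s')^{-\bar\kappa}.
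\]
This follows from \eqref{s1}, except for the second term when $r\le s'+2h$, where we use the bound on $\|b_n\|_\infty$. By Lemma \ref{lem:khas}(a), the integrals of these squares over $[s,1]$ have bounded conditional exponential moments of all orders. In particular, Girsanov's theorem produces a weak solution.

Now let $Y$ be a solution or $Z^n$. Let $\sigma$ be the first time at which $\int_s^\cdot|B|^2dr$ reaches $k$, with $\sigma=1$ if there is none, and put $A=\int_s^\sigma|B|^2dr$. Let $\QQ$ be the measure that removes the drift on $[s,\sigma]$. Then $d\PP/d\QQ=e^{N-A/2}$, where $N$ is the terminal value of a $\QQ$-martingale with bracket $A$. Under $\QQ$, the process $Y$ is free on $[s,\sigma]$. By the Cauchy--Schwarz inequality,
\[
\E_se^{cA}=\E^\QQ_s\big[e^{N-A}e^{(c+\frac12)A}\big]\le\big(\E^\QQ_se^{(2c+1)A}\big)^{1/2}\le C_c .
\]
Letting $k\to\infty$ proves admissibility. Uniqueness in law then follows from Girsanov's formula.

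The bound on $\|B_r\|_{L^2}$ follows from \eqref{kry} and Lemma \ref{lem:step}(a). It\^o's formula gives \eqref{duh} for $S_Jf$. As $J\to\infty$, the right side converges by \eqref{s1} and dominated convergence. The left side converges because $S_Jf\to f$ in $L^1_{\rm loc}$, $Y_t$ has a density, and $S_Jf(Y_t)$ is bounded in $L^2(\Omega)$.
\end{proof}

\subsection{Strong solutions}
In this subsection Assumption \ref{as} holds. Lowering $\alpha$ weakens the assumption on $b$. Since $2-3\gamma<1-\kappa$, we may therefore arrange that
\[
\alpha\ne\tfrac12,\qquad \nu:=\tfrac12(1-\kappa-\alpha)>0,
\]
while keeping $\gamma\ge\gamma_*$, with strict inequality if it was strict before. The next lemma is an $L^\bp$ version of \cite[Lemma 3.5]{CH}.

\begin{lemma}\label{lem:avg}
For $k\ge0$ and $t\le1$,
\[
\Big\|\int_0^t\nabla_xR^x_kf(r,M_r)dr\Big\|_{L^2}\lesssim2^{k(\gamma_*-\gamma)}t^\nu\|f\|_{\B^{\gamma,\alpha}_\bp}.
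\]
\end{lemma}

\begin{proof}
Normalize the norm of $f$ to one. The case $k=0$ follows from \eqref{kry}, so let $N=2^k\ge2$. Suppose that $\|\Phi\|_\bp\le1$ and that each $\Phi(r)$ has spectrum in $\{N/2\le|\xi|\le2N\}$. By the Markov property,
\[
\Big\|\int_0^t\Phi(r,M_r)dr\Big\|_{L^2}^2\le2\int_0^tc(r)dr,\qquad c(r):=\int_0^{t-r}\big\|P_r\big(\Phi(r)\cdot P_\tau\Phi(r+\tau)\big)\big\|_\infty d\tau .
\]
By \eqref{s1}, with the product measured in $L^{\bp/2}$, the last integrand is $\lesssim r^{-\kappa}(1+\tau N^{2/3})^{-2}$. Hence $c(r)\lesssim r^{-\kappa}N^{-2/3}$. Together with \eqref{mixed}, this settles the case $\alpha=0$.

Suppose that, in addition, $|\eta|\le2^{l+1}$ on the spectrum of $\Phi$. The operator $P_\tau$ moves the frequency $(\xi,\eta)$ to $(\xi,\eta+\tau\xi)$. So for $\tau N\ge2^{l+4}$ the product has frequency at least $\tau N/4$, and the integrand is $\lesssim r^{-\kappa}(1+r\tau^2N^2)^{-2}$. With $\theta=\alpha\wedge\frac12$, we obtain
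\begin{equation}\label{corr}
c(r)\lesssim r^{-\kappa}\min\Big\{N^{-\frac23},\frac{2^l+r^{-1/2}}N\Big\}\le r^{-\kappa-\theta}\big(2^lN^{-1}+N^{-\frac23(1+\theta)}\big).
\end{equation}
For $l_0=\lceil k/3\rceil$, this bound with $l=l_0$ holds without any restriction on $\eta$.

Let $\alpha>0$. Split $f=\sum_{l<l_0}R^v_lf+(1-S^v_{l_0-1})f$. By \eqref{mixed} and \eqref{corr}, the norm in the statement is at most a constant times
\[
t^\nu N^{1-\gamma}\sum_{l\le l_0}2^{-l\alpha}\big(2^{l/2}N^{-\frac12}+N^{-\frac{1+\theta}3}\big)\lesssim t^\nu N^{1-\gamma-\frac{1+\theta}3},
\]
where we used $\alpha\ne\frac12$. Finally, $1-\frac{1+\theta}3=\gamma_*$.
\end{proof}

For an interval $I=[S,T]\subset[0,1]$ and an integer $J\ge0$, put
\[
\eps_I=|I|^\nu\|b\|_{\B^{\gamma,\alpha}_\bp},\qquad\Lambda_J=\sum_{k=0}^{3J}2^{k(\gamma_*-\gamma)} .
\]

\begin{lemma}[Zvonkin's transformation]\label{lem:zv}
There is $\eps_0>0$ with the following property. If $\eps_I\le\eps_0$, there are functions $U,g,f$ on $I\times\R^{2d}$ such that
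\begin{gather}
U(t)=\int_t^TP_{r-t}f(r)dr,\qquad g=\nabla_vU,\qquad f=(\Id+g)b,\notag\\
\|\nabla U\|_\infty\lesssim\eps_I,\qquad\|f\|_{\B^{\gamma,\alpha}_\bp}+\|g\|_{\B^1_\bp}\lesssim\|b\|_{\B^{\gamma,\alpha}_\bp}.\label{z1}
\end{gather}
Every admissible $Y=(X,V)$ satisfies, on $I$,
\begin{equation}\label{z2}
d\big(V_t+U(t,Y_t)\big)=(\Id+g(t,Y_t))\big((B_t-b(t,Y_t))dt+dW_t\big).
\end{equation}
Define $U_J$ and $g_J=\nabla_vU_J$ by replacing $f$ with $f_J=S_Jf$ in the formula for $U$. Then $\|g-g_J\|_\infty\lesssim2^{-J(1-\kappa)}$, and for $s\in I$,
\begin{equation}\label{z3}
\E_s\int_s^T|\nabla_vg_J(r,Y_r)|^2dr\lesssim\eps_I^2,\qquad\E_s\int_s^T|\nabla_xg_J(r,Y_r)|^2dr\lesssim\eps_I^2\Lambda_J^2 .
\end{equation}
The constants do not depend on $I$ or $J$.
\end{lemma}

\begin{proof}
Differences in $x$ commute with $P_\tau$. Interpolating between the cases $i=1,2$ of \eqref{s1} therefore gives
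\[
\|\nabla_vP_\tau f\|_{\B^{\gamma,\alpha}_\infty}\lesssim\tau^{\nu-1}\|f\|_{\B^{\gamma,\alpha}_\bp}.
\]
By \eqref{mixed}, the map $g\mapsto\int_t^T\nabla_vP_{r-t}((\Id+g)b)(r)dr$ is a contraction in the norm of $\B^{\gamma,\alpha}_\infty$ when $\eps_I$ is small. Its fixed point has norm $\lesssim\eps_I$, which also bounds $f$. The bound in $\B^1_\bp$ follows from \eqref{s2}. Since $3(1-\gamma)\le1+\alpha$,
\[
\|\nabla_xP_\tau f\|_\infty\lesssim\tau^{-\frac\kappa2}\sum_{k\ge0}\frac{2^{k(1-\gamma)}}{(1+\tau2^{2k/3})^2}\|f\|_{\B^{\gamma,\alpha}_\bp}\lesssim\tau^{\nu-1}\|f\|_{\B^{\gamma,\alpha}_\bp}.
\]
This proves \eqref{z1}, and the same bounds hold for $U_J$ and $f_J$.

The function $f-f_J$ has frequency at least $2^J$, so \eqref{s1} gives $\|U-U_J\|_\infty+\|g-g_J\|_\infty\lesssim2^{-J(1-\kappa)}$. The function $U_J$ has bounded spatial derivatives of all orders, and $(\partial_t+\mathcal L)U_J=-f_J$. Apply It\^o's formula to $U_J(t,Y_t)$ and let $J\to\infty$. As in the proof of \eqref{duh}, $\E\int_I|f_J-f|(r,Y_r)dr\to0$. This yields \eqref{z2}.

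By \eqref{gir} with $\theta=2$ and Lemma \ref{lem:khas}(a), it suffices to prove \eqref{z3} for a free process $M$ started from an arbitrary point at an arbitrary time $s\in I$. Below, all integrals are over $[s,T]$ and all functions are evaluated at $(r,M_r)$.

Let $\Theta=\partial_{x_i}U_J$. It\^o's formula gives $\int\partial_{x_i}f_J\,dr=\Theta(s,M_s)+\int\nabla_v\Theta\,dW$. Since $f_J=\sum_{k\le3J}R^x_kS^v_Jf$, the It\^o isometry and Lemma \ref{lem:avg} prove the second bound.

Now let $\Theta=\partial_{v_i}U_J$, so that
\begin{equation}\label{geq}
(\partial_t+\mathcal L)\Theta=-\partial_{v_i}f_J-\partial_{x_i}U_J,\qquad\Theta(T)=0 .
\end{equation}
It\^o's formula for $|\Theta|^2$ gives
\[
\E\int|\nabla_v\Theta|^2dr\le2\,\E\int\big(\partial_{v_i}(\Theta\cdot f_J)-\partial_{v_i}\Theta\cdot f_J+\Theta\cdot\partial_{x_i}U_J\big)dr .
\]
The first and third terms are $\lesssim\eps_I^2$, by \eqref{s3} and \eqref{z1}. The second is at most $\frac12\E\int|\nabla_v\Theta|^2dr+2\E\int|f_J|^2dr$, and $\E\int|f_J|^2dr\lesssim\eps_I^2$ by \eqref{kry}. This proves the first bound.
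\end{proof}

\begin{proposition}[Strong stability]\label{prop:stab}
Let $Z$ solve \eqref{sde}, and let $Y$ be admissible with drift $B$ and $Y_0=Z_0$. For $m\ge2$ put
\[
\cQ_m=\sup_{I:\,\eps_I\le\eps_0}\Big\|\sup_{t\in I}\Big|\int_S^t(\Id+g(r,Y_r))(b(r,Y_r)-B_r)dr\Big|\Big\|_{L^m},
\]
where $g$ is associated with $I=[S,T]$. Then for every $J\ge0$,
\begin{equation}\label{stab}
\Big\|\sup_{t\le1}|Z_t-Y_t|\Big\|_{L^m}\lesssim\exp\big(C\Lambda_J^{1/(1+\nu)}\big)\big(\cQ_m+2^{-J(1-\kappa)}\big).
\end{equation}
In particular, \eqref{sde} has a pathwise unique strong solution.
\end{proposition}

\begin{proof}
Let $D=Z-Y=(D^x,D^v)$. For $\mu\ge1$ put $|D|_\mu=\mu|D^x|+|D^v|$ and $\mathcal N_I=\|\sup_I|D|_\mu\|_{L^m}$. This is finite by admissibility. We have
\begin{gather*}
|g(r,Z_r)-g(r,Y_r)|\le2\|g-g_J\|_\infty+K_r|D_r|_\mu,\\
K_r^2=\int_0^1\big(\mu^{-2}|\nabla_xg_J|^2+|\nabla_vg_J|^2\big)(r,Y_r+\theta D_r)\,d\theta .
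\end{gather*}
The processes $Y+\theta D$ are admissible. So \eqref{z3}, the Burkholder--Davis--Gundy inequality and Lemma \ref{lem:khas}(b) give
\begin{equation}\label{mart}
\Big\|\sup_{t\in I}\Big|\int_S^t(g(r,Z_r)-g(r,Y_r))dW_r\Big|\Big\|_{L^m}\lesssim\eps_I\Big(1+\frac{\Lambda_J}\mu\Big)\mathcal N_I+2^{-J(1-\kappa)} .
\end{equation}
Subtract \eqref{z2} for $Y$ from \eqref{z2} for $Z$, and use $dD^x=D^vdt$ and \eqref{z1}. This gives
\[
\mathcal N_I\le\big\||D_S|_\mu\big\|_{L^m}+C\Big(\mu|I|+\eps_I\Big(1+\frac{\Lambda_J}\mu\Big)\Big)\mathcal N_I+\cQ_m+C2^{-J(1-\kappa)} .
\]
Choose $\mu=\Lambda_J^{1/(1+\nu)}$, so that $\Lambda_J/\mu=\mu^\nu$. There is $c>0$, independent of $J$, such that for $|I|\le c/\mu$ we have $\eps_I\le\eps_0$ and the coefficient of $\mathcal N_I$ on the right is at most $\frac12$. Iterating over $\lceil\mu/c\rceil$ intervals proves \eqref{stab}.

If $Y$ is another solution, then $\cQ_m=0$. As $\Lambda_J\le3J+1$, the right side of \eqref{stab} tends to zero as $J\to\infty$. This is pathwise uniqueness, and the Yamada--Watanabe theorem gives strong existence.
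\end{proof}

\section{Quantitative estimates for the singular functionals}\label{sec:quad}

For a path $Y$, write $\dd_r(Y)=b(r,Y_r)-b_n(r,\wh Y_r)$. In this section we estimate this defect along the free process.

\begin{proposition}\label{prop:quad}
Under Assumption \ref{aw},
\begin{equation}\label{point}
\|\dd_r(M)\|_{L^2}\lesssim\|b\|_{\B^\beta_\bp}\,\ell^\beta r^{-\bar\kappa/2},\qquad r\in(0,1].
\end{equation}
Moreover, for $\bq\ge\bp$, $m<\infty$ and matrix-valued $w$,
\begin{equation}\label{quad}
\Big\|\sup_{t\le1}\Big|\int_0^tw(r,M_r)\dd_r(M)dr\Big|\Big\|_{L^m}\lesssim\big(\|w\|_\infty+\|w\|_{\B^1_\bq}\big)\|b\|_{\B^\beta_\bp}\,\ell^{1+\beta}.
\end{equation}
\end{proposition}

\begin{proof}
By linearity, we may assume that all the norms are at most one. The increment $M_r-\wh M_r$ is independent of $\cF_{k_n(r)}$ and has the law of $G_{r-k_n(r)}$. For $r\ge h$, condition on this increment. Then \eqref{point} follows from \eqref{kry} and Lemma \ref{lem:step}(a). For $r<h$, Lemma \ref{lem:step}(b) and \eqref{kry} give the bound $\ell^{\beta-\kappa}+\ell^\beta r^{-\kappa/2}+\ell^\beta h^{-\bar\kappa/2}$, which implies \eqref{point}.

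By Lemma \ref{lem:step}(b) and \eqref{s1}, we also have $\E_s|\dd_r(M)|\lesssim\ell^\beta(r-s)^{-1/2}$ for $s<r\le s+h$. So the integral from $s$ to the next grid point has conditional $L^1$ norm $\lesssim\ell^\beta h^{1/2}\le\ell^{1+\beta}$. We now use the Markov property at that grid point and shift time. By Lemma \ref{lem:JN}, it remains to prove that
\begin{equation}\label{L1}
\E\Big|\int_0^tA_r\,dr\Big|\lesssim\ell^{1+\beta},\qquad A_r:=w(r,M_r)\dd_r(M),
\end{equation}
uniformly in $t$ and the starting point. The integral over $[0,h\wedge t]$ has just been bounded, so let $t>h$.

The variables $A_r-\E_{k_n(r)}A_r$ belonging to different steps are orthogonal. Hence, by \eqref{point},
\[
\Big\|\int_h^t(A_r-\E_{k_n(r)}A_r)dr\Big\|_{L^2}^2\le h\int_h^1\|A_r\|_{L^2}^2dr\lesssim\ell^{2+2\beta}.
\]
By Lemma \ref{lem:step}(c), $\E_{k_n(r)}A_r=(H'+\sum_jH_j)(r,\wh M_r)$. From \eqref{kry} and \eqref{geo} we get $\E|H'(r,\wh M_r)|\lesssim r^{-\kappa}\ell^{1+\beta}$, which is integrable in $r$. For $h\le r<r'$ we claim that
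\[
\big|\E\big[H_j(r,\wh M_r)\cdot H_j(r',\wh M_{r'})\big]\big|\lesssim r^{-\kappa}\big(1+(r'-r)4^j\big)^{-2}\|H_j\|_\bp^2 .
\]
If $r$ and $r'$ lie in the same step, this follows from \eqref{kry}, because $h4^j\le1$. Otherwise $\tau=k_n(r')-k_n(r)$ is at least $h\vee\frac{r'-r}2$. The conditional expectation of the second factor given $\cF_{k_n(r)}$ is $P_\tau\Gamma_{r'-k_n(r')}H_j(r')$ evaluated at $M_{k_n(r)}$. The claim then follows from \eqref{s1} and \eqref{kry}. Consequently,
\[
\Big\|\int_h^tH_j(r,\wh M_r)dr\Big\|_{L^2}\lesssim2^{-j}\|H_j\|_\bp\lesssim\ell^22^{j(1-\beta)},
\]
and \eqref{geo} proves \eqref{L1}.
\end{proof}

\begin{proposition}\label{prop:pos}
Let $\gamma\in[\frac12,1]$, and let $X$ and $\wh X$ be the position components of $M$ and $\wh M$. Then for $m<\infty$,
\[
\Big\|\sup_{t\le1}\Big|\int_0^t\big(F(r,X_r)-F(r,\wh X_r)\big)dr\Big|\Big\|_{L^m}\lesssim\|F\|_{C^\gamma}\,h^{1+\gamma}\big(1+\mathbf 1_{\gamma=1/2}\log n\big).
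\]
\end{proposition}

\begin{proof}
Let $\|F\|_{C^\gamma}=1$. The variable
\[
\ee_r=X_r-\wh X_r=\int_{k_n(r)}^r(W_s-W_{k_n(r)})ds
\]
is centred Gaussian, independent of $\cF_{k_n(r)}$, with variance $O(h^3)$. Multiplying the integrand by $\mathbf 1_{|\ee_r|\le h}$ changes it by $O(h^2)$ in every $L^m$, also conditionally on $\cF_{k_n(r)}$. The truncated integrand is bounded by $h^\gamma$, so part of a step contributes at most $h^{1+\gamma}$. We apply Lemma \ref{lem:JN} to the truncated integral. As in the previous proof, it suffices to bound the original integral over $[h,t]$ in $L^2$, uniformly in $t$ and the starting point.

Choose $k_0$ with $2^{k_0}\le n<2^{k_0+1}$, and put $F^\flat=S^x_{k_0}F$. Then $\|\nabla^iF^\flat\|_\infty\lesssim n^{i-\gamma}$ for $i=1,2$, and
\[
F^\flat(r,X_r)-F^\flat(r,\wh X_r)=\nabla F^\flat(r,\wh X_r)\ee_r+O(n^{2-\gamma}|\ee_r|^2).
\]
The linear terms from different steps are orthogonal. Thus $F^\flat$ contributes $O(n^{1-\gamma}h^2+n^{2-\gamma}h^3)=O(h^{1+\gamma})$.

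Let $N=2^k$ with $k>k_0$, and put $A_r=R^x_kF(r,X_r)-R^x_kF(r,\wh X_r)$. Fix $h\le r<r+\tau$, put $u=k_n(r)$, and condition on the increments of $W$ after time $u$. This fixes $\ee_r$ and $\ee_{r+\tau}$. It also fixes $X_{r+\tau}-\wh X_r-\tau V_u$, where $V$ is the velocity of $M$. Therefore $A_r\cdot A_{r+\tau}=\Phi(\wh M_r)$, with $\Phi(x,v)=f_1(x)\cdot f_2(x+\tau v)$. Here $f_1$ and $f_2$ are differences of translates of $R^x_kF(r)$ and $R^x_kF(r+\tau)$, respectively. The function $\Phi$ has frequency at least $\tau N/2$, and
\[
\|\Phi\|_\infty\lesssim N^{-2\gamma}(1\wedge N|\ee_r|)(1\wedge N|\ee_{r+\tau}|).
\]
The conditional expectation of $\Phi(\wh M_r)$ is $P_u\Gamma_{r-u}\Phi(M_0)$. So \eqref{s1} gives
\[
|\E[A_r\cdot A_{r+\tau}]|\lesssim N^{-2\gamma}(1\wedge Nh^{3/2})^2(1+r\tau^2N^2)^{-2}.
\]
Integrating in $\tau$ and $r$, we find $\|\int_h^tA_rdr\|_{L^2}\lesssim N^{-\gamma-\frac12}(1\wedge Nh^{3/2})$. The sum over $k>k_0$ is $O(h^{1+\gamma})$ if $\gamma>\frac12$, and $O(h^{3/2}(1+\log n))$ if $\gamma=\frac12$.
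\end{proof}

\section{Convergence rates of the Euler scheme}\label{sec:conv}

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Well-posedness and the existence of densities follow from Lemma \ref{lem:gir}. Fix $t$ and $\varphi$ with $\|\varphi\|_\bq\le1$. Put $w_s=\nabla_vP_{t-s}\varphi$, so that $\|w_s\|_\infty\lesssim(t-s)^{-(1+\kappa_\bq)/2}$. By \eqref{duh},
\begin{equation}\label{w0}
\langle\rho_t-\rho^n_t,\varphi\rangle=\int_0^t\langle\rho_s-\rho^n_s,w_s\cdot b(s)\rangle ds+\int_0^t\mathcal I(s)ds,\qquad\mathcal I(s)=\E[w_s(Z^n_s)\cdot\dd_s(Z^n)].
\end{equation}
In Steps 1 and 2 we prove that
\begin{equation}\label{w1}
|\mathcal I(s)|\lesssim\ell^{1+\beta}s^{-\frac{1+\bar\kappa}2}\|w_s\|_\infty+\ell^2s^{-\frac{\kappa+\kappa_\bq}2}\sum_{i=0}^{j_0}2^{i(2-\beta)}\|\Pi_iw_s\|_\bq .
\end{equation}
For $s<h$ this follows from \eqref{gir} and \eqref{point}, since $s^{1/2}\le\ell$. So let $s\ge h$, $u=k_n(s)$ and $\delta=s-u$, and let $B$ be the drift of $Z^n$.

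{\bf Step 1: removing the drift in the last step.} On $[u,s]$ the drift is $\cF_u$-measurable, and $\int_u^s|B|^2dr\le h\|b_n\|_\infty^2\lesssim1$. Put
\[
G'=\Big(\int_u^s(W_r-W_u)dr,\,W_s-W_u\Big),\qquad\cE=\exp\Big(\int_u^sB\,dW-\frac12\int_u^s|B|^2dr\Big).
\]
The Cameron--Martin formula gives
\[
\mathcal I(s)=\E\big[\cE\,w_s(\wh Z^n_s+G')\cdot\big(b(s,\wh Z^n_s+G')-b_n(s,\wh Z^n_s)\big)\big].
\]
We have $\|\cE-1\|_{L^2}^2\lesssim\int_u^s\E|B_r|^2dr\lesssim h/s$. By \eqref{kry} and Lemma \ref{lem:step}(a), the last factor in the expectation has $L^2$ norm $\lesssim\ell^\beta s^{-\kappa/2}$. Replacing $\cE$ by $1$, we get
\[
\big|\mathcal I(s)-\E H[b(s),w_s](\wh Z^n_s)\big|\lesssim\ell^{1+\beta}s^{-\frac{1+\kappa}2}\|w_s\|_\infty .
\]

{\bf Step 2: the oscillating terms.} Decompose $H[b(s),w_s]$ as in Lemma \ref{lem:step}(c). By \eqref{kry}, the contribution of $H'$ is bounded by the second term in \eqref{w1}. For $H_j$ and every $\tau\in(0,1]$ we have
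\[
\|\nabla_vP_\tau\Gamma_\delta H_j\|_\bp\lesssim\tau^{-\frac12}(1+\tau4^j)^{-2}\|H_j\|_\bp .
\]
For $\tau\ge\delta$ this is \eqref{s1}. For $\tau<\delta$ we have $\tau4^j\le1$, and we apply \eqref{s1} to the function $\Gamma_\delta H_j$ with no shear and $\lambda=0$. Now use \eqref{duh} at time $u$ with $f=\Gamma_\delta H_j$. By \eqref{s1}, \eqref{kry} and Lemma \ref{lem:int},
\begin{align*}
|\E H_j(\wh Z^n_s)|&\lesssim\Big(\frac{u^{-\kappa/2}}{(1+u4^j)^2}+\int_0^u\frac{r^{-\frac{1+\kappa}2}(u-r)^{-\frac12}}{(1+(u-r)4^j)^2}dr\Big)\|H_j\|_\bp\\
&\lesssim s^{-\frac{1+\kappa}2}\ell^22^{j(1-\beta)}\|w_s\|_\infty .
\end{align*}
Summing over $j$ with \eqref{geo} proves \eqref{w1}.

{\bf Step 3: conclusion.} Integrate \eqref{w1}, using \eqref{s2}, Lemma \ref{lem:int} and \eqref{geo}. Then take the supremum over $\varphi$ in \eqref{w0}. This gives
\[
\|\rho_t-\rho^n_t\|_{\bq'}\lesssim\ell^{1+\beta}t^{-\frac{\bar\kappa+\kappa_\bq}2}+\int_0^t(t-s)^{-\frac{1+\kappa_\bq}2}\|\rho_s-\rho^n_s\|_{\bp'}ds .
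\]
By \eqref{kry}, $\|\rho_s-\rho^n_s\|_{\bp'}\lesssim s^{-\kappa/2}$, which is integrable. Both $\frac{1+\kappa}2$ and $\frac{\bar\kappa+\kappa}2$ are less than one, so the singular Gr\"onwall inequality proves the claim for $\bq=\bp$. Inserting this bound into the integral proves it for all $\bq\ge\bp$.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply Proposition \ref{prop:stab} to $Y=Z^n$, for which $b(r,Y_r)-B_r=\dd_r(Z^n)$. Use \eqref{quad} twice, once with $w=\mathbf 1_I\Id$ and $\bq=(\infty,\infty)$, and once with $w=\mathbf 1_Ig$ and $\bq=\bp$. Together with \eqref{gir} and \eqref{z1}, this gives
\[
\cQ_m\lesssim\|b\|_{\B^\beta_\bp}\,\ell^{1+\beta}.
\]
If $\gamma>\gamma_*$, then $\Lambda_J$ is bounded, and we let $J\to\infty$ in \eqref{stab}. If $\gamma=\gamma_*$, we take $J=\lceil2(1-\kappa)^{-1}\log_2n\rceil$. Then $2^{-J(1-\kappa)}\le n^{-2}$, and $\exp(C\Lambda_J^{1/(1+\nu)})\le C_\eps n^\eps$.
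\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:pos}]
Assumption \ref{as} holds with $\bp=(\infty,\infty)$, $\vartheta=\infty$, $\beta=0$ and the exponents $(\gamma\wedge\frac34,\frac34)$. Here $\gamma_*=\frac12$. By \eqref{z1} and \eqref{s3} with $\sigma=\frac34$,
\[
\|\nabla_vg\|_\infty+\|\nabla_vg_J\|_\infty\lesssim\|F\|_{C^\gamma}.
\]
Since $\nabla_vf=(\nabla_vg)F$, the same bound holds for $\nabla_vf_J$. By \eqref{geq}, $g_J(r,M_r)$ is therefore an It\^o process whose values, drift and diffusion coefficient are all $O(\|F\|_{C^\gamma})$, uniformly in $J$.

Put $A_t=\int_0^t\dd_r(M)dr$. Integrate by parts, apply the Burkholder--Davis--Gundy inequality, and let $J\to\infty$. We obtain
\begin{equation}\label{ibp}
\Big\|\sup_{t\in I}\Big|\int_S^tg(r,M_r)dA_r\Big|\Big\|_{L^m}\lesssim\|F\|_{C^\gamma}\Big\|\sup_{t\le1}|A_t|\Big\|_{L^m}.
\end{equation}
By \eqref{gir}, $\cQ_m$ thus obeys the bound of Proposition \ref{prop:pos}. We conclude as in the previous proof.
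\end{proof}

\subsection{Optimality}
Here $Z_0=M_0=0$, and we apply the preceding results with $\bp=(\infty,\infty)$. We first transfer a lower bound from the quadrature error to the scheme.

\begin{lemma}\label{lem:low}
Let $b^0$ satisfy either the hypotheses of Theorem \ref{thm:main}(ii) with $\gamma>\gamma_*$, or those of Theorem \ref{thm:pos} with $\gamma>\frac12$. Let $r_n$ be $\ell^{1+\beta}$ or $h^{1+\gamma}$, respectively, and let $\dd^0$ be the defect of $b^0$. Suppose that $\|\int_0^1\dd^0_r(M)dr\|_{L^2}\ge cr_n$ for some $c>0$ and all large $n$. Then for every sufficiently small $a>0$, the drift $b=ab^0$ satisfies $\E|V_1-V^n_1|\ge c_ar_n$ for some $c_a>0$ and all large $n$.
\end{lemma}

\begin{proof}
The constants in the preceding estimates can be chosen uniformly in $a\le1$. For small $a$, Lemma \ref{lem:zv} applies on $I=[0,1]$. Since $U(1)=0$, \eqref{z2} gives
\[
V_1-V^n_1=\int_0^1\dd_r(Z^n)dr+\int_0^1g(r,Z^n_r)\dd_r(Z^n)dr+\int_0^1\big(g(r,Z_r)-g(r,Z^n_r)\big)dW_r .
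\]
By the second inequality in \eqref{gir}, the first term has $L^4$ norm at least $c'ar_n$. The second term has $L^4$ norm $O(a^2r_n)$. This follows from \eqref{gir} together with either \eqref{quad} and \eqref{z1}, or \eqref{ibp} and Proposition \ref{prop:pos}.

The proofs of the upper bounds give $\|\sup|Z-Z^n|\|_{L^4}\lesssim ar_n$. So \eqref{mart}, with $\mu=1$ and $J\to\infty$, shows that the third term is also $O(a^2r_n)$ in $L^4$. For small $a$ we get $\|V_1-V^n_1\|_{L^4}\ge c'ar_n/2$. The $L^8$ norm is $O(r_n)$, and H\"older's inequality gives the lower bound in $L^1$.
\end{proof}

Let $\cW_\beta(y)=\sum_{j\ge0}2^{-j\beta}\cos(2^jy)$, which is $\beta$-H\"older for $\beta\in(0,1)$. Our drifts point in the direction $e_1$. Inside scalar functions, positions, velocities and $W$ stand for their first coordinates. For large $n$, put $s_0=k_n(\frac12)\in[\frac14,\frac12]$ and $T=1-s_0$.

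\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Taming turns $\cW_\beta(v)$ into
\[
\cW_{\beta,n}(v)=\sum_j2^{-j\beta}m_j\cos(2^jv),\qquad m_j=\int\cos(2^jn^{-\vartheta}v_1)\phi(z)dz,
\]
where $m_j=1$ if $\vartheta=\infty$. For a constant $K\ge1$, let $\lambda=2^{j_*}\in[K/\ell,2K/\ell)$ and $y=\lambda^2h/2$. If $\vartheta\ge\frac12$, then $y\ge K^2/2$. If $\vartheta<\frac12$, then $m_{j_*}\to0$ as $K\to\infty$, uniformly in $n$, by the Riemann--Lebesgue lemma. We can therefore fix $K$ so that for all $n$,
\begin{equation}\label{K}
|m_{j_*}|\frac y{e^y-1}\le|m_{j_*}|\frac{y/2}{\sinh(y/2)}\le\frac14 .
\end{equation}

{\bf Step 1: the quadrature error.} Let $A=\int_0^1(\cW_\beta(W_r)-\cW_{\beta,n}(W_{k_n(r)}))dr$. Given $\cF_{s_0}$, with $W_{s_0}=v$, the part of this integral after $s_0$ has the law of
\[
\sum_j2^{-j\beta}\operatorname{Re}(e^{i2^jv}Q_j),\qquad Q_j=\int_0^T\big(e^{i2^jW_t}-m_je^{i2^jW_{k_n(t)}}\big)dt .
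\]
The density of $W_{s_0}$ is bounded below on $[0,2\pi]$. Parseval's identity in $v$ gives
\begin{equation}\label{pars}
\E A^2\ge\E\Var(A\,|\,\cF_{s_0})\gtrsim\lambda^{-2\beta}\Var Q_{j_*}.
\end{equation}
We have $e^{i\lambda W_t}-\E e^{i\lambda W_t}=i\lambda\int_0^te^{-\lambda^2(t-r)/2}e^{i\lambda W_r}dW_r$. Hence
\[
\Var Q_{j_*}=\lambda^2\int_0^T\Big(\int_r^T\big(e^{-\lambda^2(t-r)/2}-m_{j_*}\mathbf 1_{k_n(t)>r}\,e^{-\lambda^2(k_n(t)-r)/2}\big)dt\Big)^2dr .
\]
Let $r\le T/2$ lie in the first half of a step. For large $n$, the first term of the inner integral contributes at least $\lambda^{-2}$. By \eqref{K}, the second contributes at most $|m_{j_*}|h/(2\sinh(y/2))\le\frac12\lambda^{-2}$ in absolute value. Thus $\Var Q_{j_*}\gtrsim\lambda^{-2}$, and $\|A\|_{L^2}\gtrsim\ell^{1+\beta}$.

{\bf Step 2: the strong error.} By \eqref{quad}, $\|A\|_{L^4}\lesssim\ell^{1+\beta}$. So we can fix $L$ such that the event $\Omega_L=\{\sup_r|M_r|\le L\}$ satisfies $\PP(\Omega_L)\ge\frac12$ and $\|A\mathbf 1_{\Omega_L}\|_{L^2}\gtrsim\ell^{1+\beta}$. Choose $\psi\in C_c^\infty(\R^{2d};[0,1])$ equal to $1$ on the ball of radius $2L+1$, and put
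\[
b^0(x,v)=\psi(x,v)\,\cW_\beta(v_1)\,e_1 .
\]
This drift has the regularity stated in the theorem. Since $\int_{|z|>1}\phi_n\lesssim\ell^2$, on $\Omega_L$ we have $\int_0^1\dd^0_r(M)dr=Ae_1+O(\ell^2)$. Lemma \ref{lem:low} proves the strong lower bound for $b=ab^0$ with $a$ small. We also take $a$ so small that $|Z_1-M_1|\le1$. Then $\E\psi(Z_1)\ge\frac12$.

{\bf Step 3: the weak error.} Let $Y=(X,V)$ be $Z$ or $Z^n$. Its drift $B$ is bounded, uniformly in $n$. By \eqref{duh},
\begin{equation}\label{sin}
\E\sin(\lambda V_1)=\lambda\int_0^1e^{-\lambda^2(1-s)/2}\,\E[(B_s\cdot e_1)\cos(\lambda V_s)]\,ds .
\end{equation}
The times $s\le\frac12$ contribute an amount that is exponentially small in $\lambda$. For $s\ge\frac14$, $|\omega|\ge\lambda/2$ and large $n$,
\begin{equation}\label{osc}
|\E[\psi(Y_s)e^{i\omega V_s}]|\lesssim\lambda^{-1}\log\lambda=o(\lambda^{-\beta}).
\end{equation}
To see this, take $\tau=2\omega^{-2}\log|\omega|$. Replacing $\psi(Y_s)$ by $\psi(Y_{s-\tau})$, and $V_s$ by $V_{s-\tau}+W_s-W_{s-\tau}$, costs $O(\tau^{1/2}+|\omega|\tau)$. The remaining expectation is at most $e^{-\omega^2\tau/2}=|\omega|^{-1}$ in modulus.

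The product $\cW_\beta(v)\cos(\lambda v)$ equals $\frac12\lambda^{-\beta}$ plus a cosine series with frequencies at least $\lambda/2$ and uniformly summable coefficients. By \eqref{sin} and \eqref{osc}, the exact solution satisfies
\[
\E\sin(\lambda V_1)=a\lambda^{-1-\beta}\big(\E\psi(Z_1)+o(1)\big).
\]
For the scheme, let $u=k_n(s)$. Then $B_s$ is $\cF_u$-measurable, and
\begin{align*}
B_s\cdot e_1&=a\psi(Z^n_u)\cW_{\beta,n}(V^n_u)+O(\ell+h|Z^n_u|),\\
\E_u\cos(\lambda V^n_s)&=e^{-\lambda^2(s-u)/2}\cos(\lambda V^n_u)+O(\lambda h).
\end{align*}
Both error terms are $O(\lambda^{-1})$ in $L^1$. Using \eqref{osc} at time $u$, we get, uniformly in $s\ge\frac12$,
\[
\big|\E[(B_s\cdot e_1)\cos(\lambda V^n_s)]\big|\le\tfrac a2\lambda^{-\beta}\big(|m_{j_*}|e^{-\lambda^2(s-u)/2}+o(1)\big).
\]
Also $\int_0^1e^{-\lambda^2(1-k_n(s))/2}ds\le h/(e^y-1)$. So \eqref{sin} and \eqref{K} give $|\E\sin(\lambda V^n_1)|\le a\lambda^{-1-\beta}(\frac14+o(1))$. Therefore
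\[
\|\rho_1-\rho^n_1\|_{(1,1)}\ge a\lambda^{-1-\beta}\big(\tfrac14-o(1)\big)\gtrsim\ell^{1+\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:pos}]
Take $b^0=\cW_\gamma(x_1)e_1$ if $\gamma<1$, and $b^0=\cos(x_1)e_1$ if $\gamma=1$. The joint density of the first position and velocity coordinates of $M_{s_0}$ is bounded below on $[0,2\pi]\times[-1,1]$. We argue as in \eqref{pars}, now with Parseval's identity in $x$. For every frequency $N$ that occurs in $b^0$,
\[
\Big\|\int_0^1\dd^0_r(M)dr\Big\|_{L^2}^2\gtrsim N^{-2\gamma}\inf_{|v|\le1}\Var Q(v),\qquad Q(v)=\int_0^Te^{iN\wh X_r}(e^{iN\ee_r}-1)dr .
\]
Here $X$ is the position of the scalar free process started at $(0,v)$, and $\ee_r=X_r-\wh X_r$.

Replacing $e^{iN\ee_r}-1$ by $iN\ee_r$ costs $O(N^2h^3)$ in $L^2$. Next we replace $\wh X_r$ by $X_{k_n(r)}$. By orthogonality between steps, this costs $O(N\cdot Nh\cdot h^2)$. What remains is
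\[
iN\int_0^Te^{iNX_{k_n(r)}}\ee_r\,dr .
\]
This is a sum of $nT$ centred orthogonal terms, each of variance $N^2h^5/20$. Hence
\[
(\Var Q(v))^{1/2}\ge Nh^2\big(\sqrt{T/20}-CNh\big).
\]
Take $N=1$ if $\gamma=1$. If $\gamma<1$, take a power of two $N\in(c_0n/2,c_0n]$, where $c_0$ is a small constant. In both cases $\|\int_0^1\dd^0_r(M)dr\|_{L^2}\gtrsim h^{1+\gamma}$ for large $n$, and Lemma \ref{lem:low} finishes the proof.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:int}
For $\sigma\in[0,1)$ and $t,\lambda>0$,
\[
\int_0^ts^{-\sigma}(t-s)^{-\frac12}(1+(t-s)\lambda^2)^{-2}ds\lesssim\lambda^{-1}t^{-\sigma}.
\]
\end{lemma}

\begin{proof}
On $[t/2,t]$, bound $s^{-\sigma}$ by $2t^{-\sigma}$ and rescale. On $[0,t/2]$, the product of the last two factors is at most $2/(\lambda t)$.
\end{proof}

Both parts of the next lemma are classical, the first being Khasminskii's lemma.

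\begin{lemma}\label{lem:khas}
Let $K$ be progressive, and suppose that $\E_s\int_s^TK_r^2dr\le a$ for a constant $a$ and all $s\in[S,T]$.
\begin{enumerate}[(a)]
\item For every integer $k\ge1$, $\E_s(\int_s^TK^2dr)^k\le k!\,a^k$. If moreover $\E_s\int_s^tK^2dr\le C(t-s)^\sigma$ for all $s\le t$ in $[S,T]\subset[0,1]$ and some $\sigma>0$, then $\E_s\exp(c\int_s^TK^2dr)$ is bounded in terms of $c$, $C$ and $\sigma$.
\item For every continuous adapted process $D$ and $m\ge2$,
\[
\Big\|\Big(\int_S^TK_r^2|D_r|^2dr\Big)^{1/2}\Big\|_{L^m}\le C_m\sqrt a\,\Big\|\sup_{[S,T]}|D|\Big\|_{L^m}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the $k$th power as $k!$ times an integral over ordered times, and condition successively. On an interval with $cC(t-s)^\sigma\le\frac12$, the conditional exponential moment is then at most $2$. Cover $[s,T]$ by such intervals.

(b) The hypothesis extends to stopping times by approximation from above. Put $\Theta_r=\sup_{[S,r]}|D|^2$ and $A_t=\int_S^tK^2\Theta\,dr$. For a stopping time $\tau$ with values in $[S,T]$,
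\[
A_T-A_\tau=\Theta_\tau\int_\tau^TK^2dr+\int_\tau^T\Big(\int_r^TK^2dr'\Big)d\Theta_r .
\]
Optional projection gives $\E_\tau(A_T-A_\tau)\le a\,\E_\tau\Theta_T$. By Garsia's lemma \cite[Chapter VI]{DM}, such a bound for a continuous adapted increasing process started at zero implies $\|A_T\|_{L^k}\le k\,a\|\Theta_T\|_{L^k}$ for all real $k\ge1$. Take $k=m/2$.
\end{proof}

\end{document}
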